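\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\htc}{h_{\mathrm{tc}}}

\title{Local fields in a dissipative Curie-Weiss model:\\ an elementary proof of the phase diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Collet and Formentin determined the macroscopic phase diagram of a dissipative Curie-Weiss model in a binary random field. We give a short, self-contained proof of their theorem. All the phases are read from one bounded, monotone map of the half-line, and the only model-specific computation is the sign of a quadratic polynomial. The proof does not use Li\'enard's theorem, the Poincar\'e-Bendixson theorem or the continuation theory of limit cycles. It also shows that the coexistence phase is nonempty for every field intensity above the tricritical one.

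\vspace{0.3cm}

\noindent {\bf Keywords:} Bautin bifurcation $\cdot$ dissipation $\cdot$ Li\'enard equation $\cdot$ limit cycles $\cdot$ mean-field interaction $\cdot$ random field $\cdot$ return map
\end{abstract}

\section{Introduction}

A large population of interacting random units can oscillate even though no single unit does and no periodic force is applied. Mean-field models allow this to be proved, as in the early work of Scheutzow \cite{Sch85}. One mechanism that produces such rhythms is dissipation of the interaction potential \cite{AnTo18,CoDaPFo15,DaPFiRe13}. In the dissipative Curie-Weiss model of Dai Pra, Fischer and Regoli \cite{DaPFiRe13}, a globally attracting cycle grows out of the equilibrium as the temperature is lowered. Collet and Formentin \cite{CoFo18} added random local fields and found a richer picture: when the fields are strong, a cycle appears while the equilibrium is still stable. The two regimes meet at a Bautin point.

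The proof in \cite{CoFo18} combines several theories. Existence and uniqueness of the cycle come from Li\'enard's theorem, whose hypotheses are checked by locating the inflection points of the nonlinearity. The coexistence phase comes from the theorems on expansion, collision and termination of cycles in rotated families of vector fields \cite{Duf53,Per01}; the same route is taken for related models in \cite{CoKr18}. Convergence of trajectories rests on Poincar\'e-Bendixson theory, and the Bautin point is identified through general formulas for Lyapunov numbers.

In the present paper we replace these tools by a direct study of the half-return map $P$ of the axis $\lambda=0$, which we set equal to zero where trajectories do not return. This map is continuous, it is monotone in its argument and in the inverse temperature, and it is bounded because the magnetization is. The coexistence threshold is then just the least inverse temperature at which $P$ has a positive fixed point. We also observe that the damping coefficient of the system has the sign of a quadratic polynomial in $\sinh^2(\lambda)$. This reduces uniqueness of the cycle to the one-line identity \eqref{eq:key}, and the same polynomial gives both Lyapunov numbers.

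Several ideas are borrowed. The Li\'enard coordinates and the comparison of successive crossings of the axis are used in \cite{DaPFiRe13}, following Li\'enard. Our sign condition on the damping is that of Levinson and Smith \cite{LeSm42} and of Sansone \cite{San49}, who proved uniqueness by showing that every cycle attracts; see the survey \cite{SaVi10}. Identity \eqref{eq:key} is an integrated form of the Dulac function argument for the van der Pol equation attributed to Cherkas, see \cite[Rem.~3.6]{GaGi21}. The formula for the derivatives of a return map is classical \cite{Duf53,Per01}, and monotonicity in the inverse temperature expresses the rotation of the vector field noticed in \cite{CoFo18}. We prove what we need of these ideas. We take for granted only the local theory of analytic differential equations: existence, uniqueness, analytic dependence on data, linearization, and the definition of Lyapunov numbers by the normal form.

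Section~\ref{sect:model} recalls the model and states the theorem. Section~\ref{sect:proofs} contains the proof, apart from the short sign computation in Appendix~\ref{app:f}.

\section{Description of the model and results}\label{sect:model}

Consider spins $\sigma_1,\dots,\sigma_N\in\{-1,+1\}$ with magnetization $m_N=\frac1N\sum_j\sigma_j$, and independent symmetric signs $\eta_1,\dots,\eta_N$ that are frozen in time. Spin $j$ flips at rate $1-\tanh[\sigma_j(\lambda_N+h\eta_j)]$, where $d\lambda_N=-\lambda_N\,dt+\beta\,dm_N$. The parameters are the inverse temperature $\beta>0$ and the field intensity $h\ge0$. By the law of large numbers \cite[Thm.~2.1]{CoFo18}, the pair $(m_N,\lambda_N)$ is governed as $N\to\infty$ by
\begin{equation}\label{eq:macro}
\left\{
\begin{array}{l}
\dot m=-2m+\phi(\lambda)\\
\dot\lambda=-\lambda+\beta\,[-2m+\phi(\lambda)],
\end{array}
\right.
\qquad \phi(\lambda):=\tanh(\lambda+h)+\tanh(\lambda-h).
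\end{equation}
The phase diagram is a statement about \eqref{eq:macro} alone, so the particle system plays no further role. The function $\phi$ is odd, with $|\phi|<2$ and $0<\phi'\le2$. We work in the whole plane; the physical strip $|m|\le1$ is forward invariant and contains every periodic orbit. Set
\[
\beta_c(h):=\tfrac32\cosh^2(h),\qquad \htc:=\tfrac12\ln(2+\sqrt3).
\]

\begin{theorem}[Phase diagram]\label{thm:PD}
The origin is the only equilibrium of \eqref{eq:macro}, and the following holds.
\begin{enumerate}[label=(\alph*)]
\item Let $h\le\htc$.
\begin{enumerate}[label=(\roman*)]
\item If $\beta\le\beta_c(h)$, the origin is globally asymptotically stable.
\item If $\beta>\beta_c(h)$, there is exactly one periodic orbit. It is hyperbolic and attracts every nonconstant solution.
\end{enumerate}
\item Let $h>\htc$. There is a threshold $\beta_\star(h)$, with $\frac32\le\beta_\star(h)<\beta_c(h)$, that has these properties.
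\begin{enumerate}[label=(\roman*)]
\item If $\beta<\beta_\star(h)$, the origin is globally asymptotically stable.
\item If $\beta_\star(h)\le\beta<\beta_c(h)$, the origin is locally asymptotically stable and there is a periodic orbit, which is asymptotically stable for $\beta>\beta_\star(h)$ and asymptotically stable from the outside for $\beta=\beta_\star(h)$.
\item If $\beta\ge\beta_c(h)$, there is exactly one periodic orbit. It is hyperbolic and attracts every nonconstant solution.
\end{enumerate}
\end{enumerate}
Moreover, $(\htc,\beta_c(\htc))=(\htc,\frac94)$ is a nondegenerate Bautin bifurcation point.
\end{theorem}

This is \cite[Thm.~2.2]{CoFo18}, with hyperbolicity added and with the bounds $0<\beta_\star\le\beta_c$ sharpened.

\begin{remark*}
The statement in \cite{CoFo18} calls the orbit in (b)(ii) stable throughout, and the discussion following it specifies that the cycle at $\beta=\beta_\star(h)$ is semistable. We have written this into the theorem. No more can be true at the endpoint: we show that every periodic orbit at $\beta_\star(h)$ repels on its inner side. As in \cite[Thm.~2.2]{CoFo18}, nothing is claimed about the number of periodic orbits in (b)(ii).
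\end{remark*}

\section{Proofs}\label{sect:proofs}

We write $\beta_c$ for $\beta_c(h)$ and put $k:=\cosh^2(h)$. Thus $\beta_c=\frac32k$, and $2k-3=\cosh(2h)-2$ has the sign of $h-\htc$. In the variables $y=2(\lambda-\beta m)$ and $\lambda$, system \eqref{eq:macro} reads
\begin{equation}\label{eq:Lienard}
\dot y=-2\lambda,\qquad \dot\lambda=y-g(\lambda),\qquad\text{with } g(\lambda):=3\lambda-\beta\phi(\lambda).
\end{equation}
Its only equilibrium is the origin. Let $f=f_{\beta,h}:=g'=3-\beta\phi'$. Then $\ddot\lambda+f(\lambda)\dot\lambda+2\lambda=0$, so that
\begin{equation}\label{eq:energy}
H:=\dot\lambda^2+2\lambda^2\qquad\text{satisfies}\qquad \dot H=-2f(\lambda)\dot\lambda^2 .
\end{equation}
As a function of $(y,\lambda)$, the energy $H$ is positive definite and equals $y^2$ on the axis $\lambda=0$. Along a nonconstant solution, $\lambda$ is a nonconstant analytic function of time, so $\lambda$, $\dot\lambda$ and $f(\lambda)$ vanish only at isolated times. In Appendix~\ref{app:f} we check two facts.
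\begin{enumerate}[label=(F\arabic*),leftmargin=1.2cm]
\item\label{F1} If $h\le\htc$ and $\beta\le\beta_c$, or if $\beta<\frac32$, then $f(\lambda)>0$ for all $\lambda\ne0$.
\item\label{F2} If $\beta>\beta_c$, or if $\beta=\beta_c$ and $h>\htc$, then there is $\delta>0$ such that $f(\lambda)$ has the sign of $\lambda^2-\delta^2$ for all $\lambda\ne0$.
\end{enumerate}

\paragraph{Local analysis.} The eigenvalues at the origin are $\alpha\pm\sqrt{\alpha^2-2}$, where $\alpha=-\frac12f(0)=(\beta-\beta_c)/k$. The origin is therefore a sink for $\beta<\beta_c$ and a source for $\beta>\beta_c$, while at $\beta_c$ the eigenvalues are $\pm i\sqrt2$. Since $f$ decreases with $\beta$, \eqref{eq:energy} gives a uniform form of local stability.
\begin{enumerate}[label=(L),leftmargin=1.2cm]
\item\label{L} For each $\bar\beta<\beta_c$ there is $\varepsilon>0$ such that, for all $\beta\le\bar\beta$, the energy strictly decreases along nonconstant solutions in $\{H\le\varepsilon^2\}$.
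\end{enumerate}

\paragraph{Lyapunov numbers.} We recall the definitions from \cite[Sect.~8.3]{Kuz98}. At an equilibrium with eigenvalues $\pm i\omega$, removing the nonresonant monomials degree by degree leads to the normal form
\[
\dot w=i\omega w+c_1w|w|^2+c_2w|w|^4+O(|w|^6).
\]
The Lyapunov numbers are $\ell_1=\operatorname{Re}(c_1)/\omega$ and, when $\ell_1=0$, $\ell_2=\operatorname{Re}(c_2)/\omega$. A nondegenerate Bautin point is a parameter value at which $\alpha=\ell_1=0$, $\ell_2\ne0$, and the map from the parameters to $(\alpha,\ell_1)$ is regular. The normalization does not change the resonant term of the lowest nonlinear degree present in the equation, so that term can be read off directly.

Let $\beta=\beta_c$. In the coordinate $\zeta=\frac12(\lambda-iy/\sqrt2)$, system \eqref{eq:Lienard} is
\[
\dot\zeta=i\sqrt2\,\zeta-\tfrac12\,g(\zeta+\bar\zeta).
\]
By \eqref{eq:fcrit} we have $g(\lambda)=\frac{3-2k}{k}\lambda^3+O(\lambda^5)$, and $g(\lambda)=\frac4{15}\lambda^5+O(\lambda^7)$ if $k=\frac32$. The coefficients of $\zeta^2\bar\zeta$ and $\zeta^3\bar\zeta^2$ give
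\[
c_1=-\frac12\binom32\frac{3-2k}{k}=3-\frac9{2k},\qquad\text{and, if }k=\tfrac32,\qquad c_2=-\frac12\binom53\frac4{15}=-\frac43 .
\]
Along the curve $\alpha=0$, the number $\ell_1$ thus has a simple zero at $h=\htc$, where $\beta_c=\frac94$ and $\ell_2<0$. Since also $\partial_\beta\alpha\ne0$, the map $(h,\beta)\mapsto(\alpha,\ell_1)$ is regular there. This proves the last assertion of Theorem~\ref{thm:PD}.

\paragraph{The half-return map.} Fix $h$. The equations $\dot m=-2m+\phi(\lambda)$ and $\dot y=-y-2\beta m$ show in turn that $m$ and $y$ are bounded for $t\ge0$. Hence every solution exists and is bounded for $t\ge0$. It follows that
\begin{equation}\label{eq:conv}
\text{if $y(t)$ converges as $t\to\infty$, then the solution tends to the origin.}
\end{equation}
Indeed, $\ddot y$ is bounded, so $\dot y=-2\lambda\to0$, and the limit of a convergent solution is an equilibrium. In particular, a solution that eventually stays off the axis $\lambda=0$ tends to the origin, because $y$ is then eventually monotone.

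For $a>0$, consider the solution starting at $(y,\lambda)=(a,0)$. It enters the half-plane $\lambda>0$. Let $T\in(0,\infty]$ be the time of its first return to the axis, and define
\[
P(a)=P_\beta(a):=\begin{cases}-y(T)&\text{if }T<\infty,\\ 0&\text{if }T=\infty,\end{cases}
\qquad\qquad I(t):=\int_0^tf(\lambda(u))\,du .
\]
If $T<\infty$, then $y(T)=\dot\lambda(T)\le0$, and equality is excluded because the origin is an equilibrium. So the return is transversal and $P(a)>0$.

\begin{lemma}\label{lem:P}
The function $P$ is continuous in $(a,\beta)\in(0,\infty)^2$ and nondecreasing in each variable. It satisfies $P<2\beta$, and $P>0$ if $\beta\ge\beta_c$. Wherever $P>0$, it is analytic and
\begin{equation}\label{eq:deriv}
\partial_aP=\frac aP\,e^{-I(T)}>0,\qquad \partial_\beta P=\frac2P\int_0^T\lambda\,\phi(\lambda)\,e^{I(t)-I(T)}\,dt>0 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $P>0$. We have $m(0)<0$, and $\dot m<0$ whenever $m=1$, so $P=2\beta m(T)<2\beta$. By transversality and the implicit function theorem, $T$ and $P$ are analytic near $(a,\beta)$. Let $\partial$ stand for $\partial_a$ or $\partial_\beta$, taken at fixed time, and put $J:=2\lambda\,\partial\lambda+\dot\lambda\,\partial y$. Differentiating \eqref{eq:Lienard} gives $\partial\dot y=-2\,\partial\lambda$ and $\partial\dot\lambda=\partial y-f(\lambda)\,\partial\lambda+\phi(\lambda)\,\partial\beta$, whence
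\[
\dot J=-f(\lambda)J+2\lambda\,\phi(\lambda)\,\partial\beta,\qquad J(0)=a\,\partial a,\qquad J(T)=P\,\partial P .
\]
The variation of $T$ does not enter the last equality because $\dot y(T)=0$. Solving this linear equation yields \eqref{eq:deriv}.

Suppose now that $P=0$, so that the solution tends to the origin within $\lambda>0$. This is impossible for $\beta>\beta_c$, where the origin is a source, and for $\beta=\beta_c$, where solutions near the origin rotate around it. Hence $\beta<\beta_c$. Take $\bar\beta\in(\beta,\beta_c)$ and $\varepsilon$ as in \ref{L}. Given $\rho\in(0,\varepsilon)$, choose $t_0$ with $H(t_0)<\rho^2$. For all nearby values of $(a,\beta)$ we still have $T>t_0$ and $H(t_0)<\rho^2$, and so $P<\rho$ by \ref{L}. Thus $P$ is continuous everywhere. Being nonnegative, with positive derivatives wherever it is positive, it is nondecreasing in each variable.
\end{proof}

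\begin{lemma}\label{lem:dyn}
The periodic orbits are exactly the orbits through the points $(a,0)$ with $P(a)=a>0$. Every solution tends to the origin or to a periodic orbit.
\end{lemma}

\begin{proof}
System \eqref{eq:Lienard} is invariant under $(y,\lambda)\mapsto(-y,-\lambda)$. Therefore, at successive crossings of the axis by a nonconstant solution, $y$ alternates in sign and its absolute values obey $a_{n+1}=P(a_n)$. If the crossings stop, the solution tends to the origin. Otherwise $(a_n)$ is monotone and bounded by Lemma~\ref{lem:P}, and the solution is periodic precisely when this sequence is constant. Let $a_\infty$ be its limit. If $a_\infty>0$, then $P(a_\infty)=a_\infty$, and by continuous dependence the solution tends to the periodic orbit through $(\pm a_\infty,0)$. If $a_\infty=0$, then $y(t)\to0$ because $y$ is monotone between crossings, and \eqref{eq:conv} applies.
\end{proof}

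The full return map is $P\circ P$, so a periodic orbit has the same stability, on each side, as the corresponding fixed point of $P$. From now on, fixed points of $P$ are understood to be positive.

\paragraph{Global analysis.} Three cases cover parts (a) and (b) of Theorem~\ref{thm:PD}.

\begin{enumerate}[leftmargin=*]
\item \emph{Parameters as in \ref{F1}: statement (a)(i).} The energy strictly decreases along nonconstant solutions. So the origin is stable and there is no periodic orbit. By Lemma~\ref{lem:dyn}, every solution tends to the origin.

\item \emph{Parameters as in \ref{F2}: statements (a)(ii) and (b)(iii).} In the region $0<H<2\delta^2$ we have $|\lambda|<\delta$, so the energy strictly increases there. Consequently
\begin{equation}\label{eq:small}
P(a)>a\qquad\text{for }0<a<\sqrt2\,\delta,
\end{equation}
and no nonconstant solution tends to the origin. By Lemma~\ref{lem:dyn}, each of them tends to a periodic orbit. For uniqueness, we obtain from \eqref{eq:energy} the identity
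\begin{equation}\label{eq:key}
\frac{d}{dt}\Big[(H-2\delta^2)\,e^{2I}\Big]=4f(\lambda)\,(\lambda^2-\delta^2)\,e^{2I}.
\end{equation}
By \ref{F2}, the right-hand side is positive except at isolated times. If $P(a)=a$, then $H(0)=H(T)=a^2$, and integration over $[0,T]$ gives
\[
(a^2-2\delta^2)\big(e^{2I(T)}-1\big)>0 .
\]
The first factor is nonnegative by \eqref{eq:small}. Hence $I(T)>0$, and $P'(a)=e^{-I(T)}<1$ by \eqref{eq:deriv}. The function $P(a)-a$ is smooth on $(0,\infty)$ and has negative derivative at each of its zeros, so it has at most one zero. The periodic orbit is therefore unique and hyperbolic.

\item \emph{The case $h>\htc$, $\beta<\beta_c$: statements (b)(i) and (b)(ii).} Here the origin is a sink. Define
\[
B:=\{\beta\in(0,\beta_c):\ P_\beta\text{ has a fixed point}\},\qquad \beta_\star:=\inf B .
\]
As $P_\beta$ is continuous and bounded, $\beta\in(0,\beta_c)$ lies in $B$ as soon as $P_\beta(a)\ge a$ for some $a>0$. By \eqref{eq:small}, $P_{\beta_c}(a)>a$ for some $a$, and this inequality persists for slightly smaller $\beta$. Hence $B\ne\emptyset$ and $\beta_\star<\beta_c$. Case~1 gives $\beta_\star\ge\frac32$.

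The infimum is attained. Indeed, take a nonincreasing sequence $\beta_n\to\beta_\star$ in $B$, and a fixed point of each $P_{\beta_n}$. These points lie in $[\varepsilon,2\beta_c]$, by \ref{L} with $\bar\beta=\beta_1$ and by Lemma~\ref{lem:P}. Any of their subsequential limits $a_\star$ is a fixed point of $P_{\beta_\star}$.

\begin{itemize}
\item Let $\beta<\beta_\star$. Then $P_\beta$ has no fixed point, so every solution tends to the origin by Lemma~\ref{lem:dyn}.

\item Let $\beta_\star<\beta<\beta_c$. By Lemma~\ref{lem:P}, $P_\beta(a_\star)>P_{\beta_\star}(a_\star)=a_\star$. So $P_\beta(a)-a$ is analytic on $[a_\star,2\beta]$, positive at the left end and negative at the right end. It has finitely many zeros there, and at one of them it passes from positive to negative values. Since $P_\beta$ is increasing, nearby iterates converge monotonically to this fixed point from both sides. The corresponding orbit is asymptotically stable.

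\item Let $\beta=\beta_\star$. For $\beta'<\beta_\star$ we have $P_{\beta'}(a)<a$ for all $a>0$, so $P_{\beta_\star}(a)\le a$ by continuity. The function $P_{\beta_\star}$ is bounded and analytic on an open half-line containing $a_\star$, so this fixed point is isolated. Thus $P_{\beta_\star}(a)<a$ for $a\ne a_\star$ near $a_\star$. The orbit through $(a_\star,0)$ is therefore asymptotically stable from the outside and repelling on the inside. The same argument applies to every fixed point of $P_{\beta_\star}$.
\end{itemize}
\end{enumerate}
The proof of Theorem~\ref{thm:PD} is complete. \qed

\appendix

\section{Sign of the family of functions $f_{\beta,h}(\lambda)$}\label{app:f}

Put $s:=\sinh^2(\lambda)$. Since $\cosh(\lambda+h)\cosh(\lambda-h)=s+k$, we have $\phi(\lambda)=\sinh(2\lambda)/(s+k)$. We differentiate, using $s'=\sinh(2\lambda)$, $\cosh(2\lambda)=1+2s$ and $\sinh^2(2\lambda)=4s(1+s)$, and find
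\[
f_{\beta,h}(\lambda)=\frac{Q(s)}{(s+k)^2},\qquad Q(s):=3(s+k)^2-2\beta\,[\,k+(2k-1)s\,].
\]
If $\beta>\beta_c$, then $Q(0)=2k(\beta_c-\beta)<0$. The quadratic $Q$ then has exactly one positive root, where it changes from negative to positive, and \ref{F2} holds. If $\beta=\beta_c=\frac32k$, the formula becomes
\begin{equation}\label{eq:fcrit}
f_{\beta_c,h}(\lambda)=\frac{3s\,[\,s-k(2k-3)\,]}{(s+k)^2}.
\end{equation}
For $h>\htc$ this gives \ref{F2}, with $\sinh^2(\delta)=k(2k-3)$. For $h\le\htc$ it is positive at every $\lambda\ne0$, and $f_{\beta,h}\ge f_{\beta_c,h}$ when $\beta\le\beta_c$. Together with the bound $f_{\beta,h}\ge3-2\beta$, this proves \ref{F1}.

\end{document}
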